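\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Stable geometric formality of manifolds with exterior cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed simply connected manifold with the real cohomology of a product of odd-dimensional spheres and with vanishing real Pontryagin classes becomes geometrically formal after multiplication by a sphere of large dimension. No symmetry is assumed, and the number of generators is arbitrary. In particular, this applies to all complex and quaternionic Stiefel manifolds. The main tool is a local surgery theorem for harmonic forms of higher degree.
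\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Riemannian metric on a closed manifold is called formal if its harmonic forms make up an algebra under the wedge product. A manifold carrying such a metric is geometrically formal. Sullivan~\cite{Su} observed that there are topological obstructions to this property, and many more have been found since the work of Kotschick~\cite{K}, see~\cite{KT0,KT}. For flag manifolds they have recently led to a complete classification~\cite{Sf}.

Much less is known about existence. The list of examples drawn up by Amann and Ziller~\cite{AZ} consists of metrics whose harmonic forms are parallel, homogeneous metrics on certain spaces with the cohomology of a product of two spheres, and products and quotients of these. The second class is due to Kotschick and Terzi\'c~\cite{KT}. They showed that the invariant metrics on a compact homogeneous space are formal if its real cohomology is an exterior algebra on two generators of odd degree, as it is for $V_2(\C^n)$ and $V_2(\HH^n)$. With two generators the only product to be checked is of top degree, and homogeneity takes care of it. With three generators $x,y,z$ one has to make $*x$ a constant multiple of $y\wedge z$, and in general this amounts to far more equations than the metric has components.

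We shall prove that, after stabilisation by a single sphere, one can do without both homogeneity and the bound on the number of generators.

\begin{thm}\label{t:main}
Let $M$ be a closed simply connected smooth manifold whose real cohomology is an exterior algebra on generators of odd degree, and whose real Pontryagin classes vanish. Then $M\times S^N$ is geometrically formal for all sufficiently large $N$.
\end{thm}

\begin{cor}\label{c:hom}
If the real cohomology of a compact simply connected homogeneous space $G/H$ is an exterior algebra on generators of odd degree, then $G/H\times S^N$ is geometrically formal for all large $N$. This holds for all the Stiefel manifolds $V_k(\C^n)$ with $k<n$, $V_k(\HH^n)$, and $V_k(\R^n)$ with $n-k\geq 3$ odd.
\end{cor}

For manifolds with the rational homotopy groups of a product of odd-dimensional spheres, the theorem gives a stable converse to Sullivan's observation.

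\begin{cor}\label{c:iff}
Let $M$ be a closed simply connected manifold with vanishing real Pontryagin classes, whose rational homotopy is finite-dimensional and concentrated in odd degrees. Then $M$ is formal in the sense of Sullivan if and only if $M\times S^N$ is geometrically formal for some $N$.
\end{cor}

Neither the product structure nor the fact that $M$ is a manifold is essential. A \emph{thickening} of a finite simply connected complex $K$ is a compact manifold $W$ with simply connected boundary, together with a homotopy equivalence $K\to W$. Theorem~\ref{t:main} is the case $W=M\times D^{N+1}$ of the following result.

\begin{thm}\label{t:thick}
Let $K$ be a finite simply connected complex whose real cohomology is an exterior algebra on generators of odd degree. If $W$ is a thickening of $K$ of sufficiently large dimension whose real Pontryagin classes vanish, then $\partial W$ is geometrically formal.
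\end{thm}

The metrics we construct are smooth, but we do not claim that they have any symmetry. Our method needs the sphere factor, and it does not decide whether the manifolds $M$ in Theorem~\ref{t:main} are themselves geometrically formal.

The idea is to find a hypersurface in a product of manifolds, each of which carries just one harmonic form. For this we must cut and paste harmonic forms exactly, at the expense of changing the metric. In degree one this is possible by pointwise linear algebra, as in the work of Calabi~\cite{Ca}, see also~\cite{CHY}; for the difficulties in higher degrees see~\cite{V}. In Section~\ref{s:free} we show that Gromov's implicit function theorem applies to generic harmonic forms of higher degree. This follows his principle that generic underdetermined linear systems can be solved by differential operators~\cite[2.3.8]{G}. In Section~\ref{s:surg} we deduce a surgery theorem which, like Corvino's gluing for scalar curvature~\cite{Co}, changes nothing outside a prescribed region. In Section~\ref{s:metrics} we use it to construct metrics on the boundaries of thickenings of certain subcomplexes of products. Finally, in Section~\ref{s:at} we show that every $K$ as in Theorem~\ref{t:thick} is homotopy equivalent to such a subcomplex, and complete the proofs.

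\section{Free harmonic forms}\label{s:free}

In this section and the next we fix $p\geq 3$ and $D\geq 2p+2$.

A \emph{weighted metric} $\gamma=(g,\mu)$ consists of a Riemannian metric and a smooth positive density. It defines the $L^2$-product $\int\langle\ ,\ \rangle\mu$, the adjoint $\delta$ of $d$, and $\Delta=d\delta+\delta d$. It also defines an isomorphism $\sharp=\sharp_\gamma$ from forms to smooth currents, with $\partial\sharp=\sharp\delta$. We call a $p$-form $b$ \emph{harmonic}, and $(\gamma,b)$ a \emph{harmonic pair}, if $db=0$ and $\delta b=0$, whether or not the manifold is closed.

A symmetric endomorphism $h$ of the cotangent bundle extends to a derivation $\hat h$ of the exterior algebra. The first variations of $\sharp$ under changes of $g$ and $\mu$ are the maps $\sharp\circ S$ with $S=\hat h+\nu$, where $\nu$ is a function. Let $Q(\eta,b)$ be the linear form $h\mapsto\langle\eta,\hat hb\rangle$; taking $h=\mathrm{id}$ gives $p\langle\eta,b\rangle$. For any pair $(\gamma,b)$, harmonic or not, define operators on $p$-forms by
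$$
T_0\eta=Q(\eta,b)\ ,\qquad T_{j+1}=\nabla^*\nabla\circ T_j-T_j\circ\Delta\ .
$$
Since $\nabla^*\nabla$ and $\Delta$ have the same scalar principal symbol, $T_j$ has order at most $j$. Consider the following condition at a point $x$:
\begin{itemize}
\item[$(F_k)$] if $j^{k-1}_xd\eta=0$, $j^{k-1}_x\delta\eta=0$, and $j_x^{k-j}T_j\eta=0$ for $0\leq j\leq k$, then $j^k_x\eta=0$.
\end{itemize}
This is a Zariski open condition on a finite jet of $(\gamma,b)$, and it implies $(F_{k+1})$. We say that $(\gamma,b)$ is \emph{free} at $x$ if $b(x)\neq0$ and some $(F_k)$ holds.

Given a harmonic pair $(\gamma,b)$, consider triples $w=(\gamma',\varphi,\psi)$ consisting of a weighted metric, a $(p-1)$-form and a smooth $(p+1)$-current. Put $w_0=(\gamma,0,0)$ and
$$
\cD(w)=\sharp_\gamma b+\partial\psi-\sharp_{\gamma'}(b+d\varphi)\ .
$$
If the defect $\cD(w)$ vanishes, then $(\gamma',b+d\varphi)$ is a harmonic pair.

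\begin{lem}\label{l:absorb}
Let $(\gamma,b)$ be harmonic and free on a neighbourhood $O$ of a compact set $Z$. If $w$ is $C^\infty$-close to $w_0$ on $O$, and $e$ is $C^\infty$-small and supported in $Z$, then there is a smooth $w'$, equal to $w$ outside a compact subset of $O$, with $\cD(w')=\cD(w)-e$. Moreover, $w'\to w_0$ as $(w,e)\to(w_0,0)$.
\end{lem}
\begin{proof}
We use Gromov's version of Nash's implicit function theorem~\cite[2.3.2]{G}. Its hypothesis is that, for all $w$ with jets in some open set, the linearisation of $\cD$ at $w$ has a right inverse which is a differential operator whose coefficients are smooth functions of a finite jet of $w$. Its conclusion is that $\cD(w')=\cD(w)-e$ has a smooth solution for smooth $(w,e)$ in a neighbourhood of $\{e=0\}$. The solution depends continuously on $(w,e)$ and equals $w$ for $e=0$, and its value at a point depends only on $(w,e)$ in a ball of arbitrarily prescribed radius.

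Up to signs and the isomorphism $\sharp$, the formal adjoint of the linearisation at $w$ is
\begin{equation}\label{eq:adj}
\eta\longmapsto(d\eta,\ \delta\eta,\ Q(\eta,b+d\varphi))\ ,
\end{equation}
formed with $\gamma'$. Each $T_j$ factors through~\eqref{eq:adj}. By $(F_k)$, which persists for $w$ near $w_0$, the operator~\eqref{eq:adj} therefore has a differential left inverse depending smoothly on the jet of $w$. Its adjoint is the required right inverse.
\end{proof}

A \emph{triple} $(\gamma,b,\lambda)$ on a $D$-manifold $Y$ is a harmonic pair together with a positive function $\lambda$. Its \emph{cylinder} is the harmonic pair $((g+\lambda^2dy^2,\mu|dy|),b)$ on $Y\times\R$. The triple is \emph{regular} at $x$ if its cylinder is free along $\{x\}\times\R$. Applying the left inverse of~\eqref{eq:adj} to forms pulled back from $Y$, we see that for a regular triple~\eqref{eq:adj} has a left inverse on $Y$ as well. Thus Lemma~\ref{l:absorb} holds both on $Y\times\R$ and on $Y$.

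Let $\cJ^l$ be the space of $l$-jets of $(\gamma,b,\lambda)$ at $0\in\R^D$ satisfying $j^{l-1}db=0$ and $j^{l-1}\delta b=0$. For the flat metric, the system $d\omega=\alpha$, $\delta\omega=\beta$ can be solved in homogeneous polynomial forms whenever $d\alpha=0$ and $\delta\beta=0$. Applying this to the leading error terms shows that $\cJ^{l+1}\to\cJ^l$ is an affine bundle. So $\cJ^l$ is smooth and irreducible, and all its elements extend to formal solutions.

\begin{lem}\label{l:jets}
For large $l$ there is an algebraic subset of $\cJ^l$ of codimension greater than $D$ such that every triple whose jet lies outside it is regular at $0$.
\end{lem}
\begin{proof}
The condition $b(0)=0$ has codimension $\binom Dp>D$. Let $\Sigma^l\subset\cJ^l$ consist of the jets whose cylinders fail all those $(F_k)$ which depend only on the $l$-jet. It suffices to show that every jet has an extension satisfying some $(F_k)$. For then the preimage of an irreducible component of $\Sigma^l$ is not contained in $\Sigma^{l'}$ for large $l'$, and so the codimension of $\Sigma^l$ tends to infinity.

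For this it is enough to find, for given $\gamma$ and $\lambda$, a formal solution $b'$ with $j^lb'=0$ satisfying some $(F_k)$, because $b+tb'$ then satisfies $(F_k)$ for large $t$. Since $(F_k)$ is Zariski open, $b'$ may be complex. By rescaling and openness we may assume that $g$ is Euclidean and that $\mu$ and $\lambda$ are standard.

The form $e^{\xi\cdot x}\alpha$ is harmonic if $\xi\in\C^D$ is a non-zero null vector and $\alpha\in\xi\wedge\Lambda^{p-1}\xi^\perp$. Such pairs $(\xi,\alpha)$ form an irreducible variety, and the $\alpha$ span $\Lambda^p\C^D$ by $O(D)$-invariance. Choose generic pairs $(\xi_\nu,\alpha_\nu)$, $1\leq\nu\leq n$, with $n$ large. The $l$-jets of the corresponding forms satisfy a linear relation with all coefficients non-zero. After rescaling the $\alpha_\nu$, the form $b'=\sum e^{\xi_\nu\cdot x}\alpha_\nu$ therefore has $j^lb'=0$. Moreover:
\begin{itemize}
\item[(a)] any $n-2D$ of the $\alpha_\nu$ span $\Lambda^p\C^D$, and the sums $\xi_i+\xi_\nu$ with $i\leq\nu$ are distinct;
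\item[(b)] if $\zeta\in\C^D\setminus\{0\}$, then at most $2D$ indices $\nu$ satisfy $(\xi_\nu-\xi_i)\cdot\zeta=0$ for some $i\neq\nu$;
\item[(c)] if $\zeta\in\C^D\setminus\{\xi_1,\dots,\xi_n\}$, then at most $2D$ indices $\nu$ satisfy $(\xi_\nu-\xi_i)\cdot\zeta=\xi_\nu\cdot\xi_i$ for some $i\neq\nu$.
\end{itemize}
To see (b) and (c), suppose there are $2D+1$ such indices $\nu$, with partners $i(\nu)$. Discard one from each cycle of $\nu\mapsto i(\nu)$. At least $D+1$ remain, and in a suitable order they impose successive proper conditions on the $\xi_\nu$. As $\zeta$ has only $D$ parameters, this does not happen generically.

Note that if $\beta\in\Lambda^p\C^{D+1}$ satisfies $Q(\beta,\alpha)=0$ for all $\alpha\in\Lambda^p\C^D$, then $\beta=0$. Indeed, for $\beta=\beta_0+dy\wedge\beta_1$ the components of $Q(\beta,\alpha)$ include $\langle\beta_0,\alpha\rangle$ and $\langle e_j\wedge\beta_1,\alpha\rangle$. For $b'$ we have
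$$
T_j\eta=\sum_\nu e^{\xi_\nu\cdot x}(-2\xi_\nu\cdot\partial)^jQ(\eta,\alpha_\nu)\ .
$$

{\bf 1.} Suppose that $\beta\neq0$ is annihilated by the principal symbols of $d$, $\delta$ and $T_0,\dots,T_{n-1}$ at a non-zero covector $(\zeta,\tau)\in\C^D\times\C$. This covector is null, so $\zeta\neq0$. By (b) and the Vandermonde determinant, $Q(\beta,\alpha_\nu)=0$ for all but $2D$ indices, contradicting (a). By the Nullstellensatz, for large $k$ a $k$-jet satisfying the equations in $(F_k)$ is therefore determined by its $(k-1)$-jet. The dimensions of the spaces of such jets stabilise. So it remains to show that a formal power series $\eta$ with $d\eta=0$, $\delta\eta=0$ and $Q(\eta,b')=0$ is zero.

{\bf 2.} The components of $\eta$ are harmonic functions. Apply the operators $\sum\partial^2-2\xi_i\cdot\partial$ with $i\neq\nu$ to the equation $Q(\eta,b')=0$. They kill all summands but one, and we obtain
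$$
\prod_{i\neq\nu}\big((\xi_\nu-\xi_i)\cdot\partial-\xi_\nu\cdot\xi_i\big)\,Q(\eta,\alpha_\nu)=0\ .
$$
By (a) and (c), the $\C[\partial]$-module generated by the components of $\eta$ is supported at the points $(\xi_i,0)$. Hence $\eta=\sum e^{\xi_i\cdot x}\eta_i$ with polynomial $\eta_i$, and by (a) we have $Q(\eta_i,\alpha_\nu)=-Q(\eta_\nu,\alpha_i)$ for all $i,\nu$.

Fix a point. Every linear relation among the $\alpha_i$ then holds among the $\eta_i$. So $\eta_i=L_0\alpha_i+dy\wedge L_1\alpha_i$ with linear maps $L_0$ and $L_1$, and all the endomorphisms $\hat hL_0$ and $e_j\wedge L_1$ of $\Lambda^p\C^D$ are skew. Thus $L_0$ is skew and commutes with all $\hat h$. It is then diagonal in the basis $e_I$, hence zero. Skewness of $e_j\wedge L_1$ gives $e_j\wedge L_1e_I=0$ for all $j\notin I$, and so $L_1=0$ because $D-p\geq p$. Therefore $\eta=0$.
\end{proof}

Now let $Y$ be a connected manifold of dimension $D$ or $D+1$ with a weighted metric $\gamma$. Let $\cZ$ be a closed subspace of $L^2$ which consists of closed $p$-forms and contains $d\Omega^{p-1}_c(Y)$, and let $\Pi=\Pi_\gamma$ be the orthogonal projection onto $\cZ$. Since $d\Pi f=0$ and $\delta\Pi f=\delta f$, locally $\Pi$ is a pseudodifferential operator, with principal symbol $P_\xi=\xi\wedge i_\xi/|\xi|^2$.

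\begin{lem}\label{l:generic}
{\rm (1)} Let $U\subset Y$ be a ball, and $Y_1$ a compact set disjoint from $\bar U$. For every $p$-form $b$ there are arbitrarily small $f\in\Omega^p_c(U)$ such that $b+\Pi f$ has no zeros on $Y_1$.

{\rm (2)} Let $\dim Y=D$, let $b_0\notin\cZ$ be a closed $L^2$-form, and put $b_\gamma=b_0-\Pi_\gamma b_0$. After an arbitrarily small compactly supported change of $\gamma$ and $\lambda$, the triple $(\gamma,b_\gamma,\lambda)$ is regular on any given compact set.
\end{lem}
\begin{proof}
Let $\ell$ be a linear form on $l$-jets of $p$-forms at a point $x\notin\bar U$, regarded as a distribution. Define a distribution $\eta_\ell$ by $\langle\eta_\ell,f\rangle=\ell(\Pi f)$. Then $d\eta_\ell=0$ and $\delta(\ell-\eta_\ell)=0$, so $\eta_\ell$ is harmonic away from $x$. If it vanishes on $U$, then it is supported at $x$ by unique continuation~\cite{Ar}. By exactness of the Koszul complex, $\ell=d\alpha+\delta\beta$ with $\alpha$ and $\beta$ supported at $x$. We have shown:
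\begin{equation}\label{eq:uc}
\eta_\ell|_U=0\quad\Longrightarrow\quad\ell\text{ annihilates all formal solutions of }db=\delta b=0\text{ at }x.
\end{equation}
For $l=0$ this says that the values $\Pi f(x)$ fill $\Lambda^pT_x^*Y$, and (1) follows from Sard's theorem.

For (2), note that under a variation $S$ supported in $U$ we have
\begin{equation}\label{eq:var}
\dot b_\gamma=-\Pi(Sb_\gamma)\ ,\qquad\dot\eta_\ell=-\Pi(S\eta_\ell)\ .
\end{equation}
So the annihilator of the jets of all these $\dot b_\gamma$ is the space $\mathcal K_\gamma$ of those $\ell$ with $Q(\eta_\ell,b_\gamma)=0$ on $U$. Suppose that the triple is regular somewhere, and choose $U$ in the regular set. Then $\eta_\ell|_U=0$ for all $\ell\in\mathcal K_\gamma$. By~\eqref{eq:uc} the jets of the $\dot b_\gamma$ are all the jets of formal solutions. Use two such balls with disjoint closures, and add variations spanning the jets of $\gamma$ and $\lambda$. This gives a finite-dimensional family whose evaluation map to $\cJ^l$ is a submersion at each point of the given compact set. Now (2) follows from Lemma~\ref{l:jets} and Sard's theorem.

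It remains to produce one regular point. By the same argument, it suffices to find a nearby $\gamma$ for which $\eta_\ell|_U=0$ for all $\ell\in\mathcal K_\gamma$, where $x$ and $U$ are now fixed. Among the small perturbations of $\gamma$ supported in $U$, consider those which minimise $\dim\mathcal K_\gamma$. They form an open set, on which $\mathcal K_\gamma$ varies smoothly. Write forms on $U$ in the coframe obtained from coordinates by Gram--Schmidt. Let $\mathcal B$ be the space of bilinear forms $\beta$ on $\Lambda^p\R^D$ such that $\beta(\eta_\ell,b_\gamma)=0$ on $U$ for all these $\gamma$ and all $\ell\in\mathcal K_\gamma$. It contains the inner product.

Differentiate $\beta(\eta_\ell,b_\gamma)=0$ along the complexified variation $S=\chi e^{i\kappa\xi\cdot x}$ of $\mu$, where $\chi$ is a cutoff function and $\kappa\to\infty$. By~\eqref{eq:var},
$$
\chi e^{i\kappa\xi\cdot x}\big(\beta(P_\xi\eta_\ell,b_\gamma)+\beta(\eta_\ell,P_\xi b_\gamma)\big)+o(1)=\beta(\eta_{\dot\ell},b_\gamma)\ .
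$$
The left hand side tends to zero weakly, and the right hand side lies in a fixed finite-dimensional space. So both tend to zero in $L^2$, and the bracket vanishes. Thus $\mathcal B$ is invariant under the infinitesimal action of the $P_\xi$, and hence of all derivations $E_{ij}=e_i\wedge i_{e_j}$. Varying $g$ instead of $\mu$, which changes the coframe by a derivation, we find that $\mathcal B$ is also invariant under $P_\xi\hat h$. In particular it is invariant under $n_in_j$, where $n_i=E_{ii}$.

Put $n_J=\prod_{j\in J}n_j$. For distinct indices outside $J$ we have
$$
[n_in_k,E_{ij}]=n_kE_{ij}\ ,\qquad[n_JE_{ia},n_kE_{aj}]=n_Jn_kE_{ij}\ .
$$
For $|J|=p-1$ the $n_JE_{ij}$ are matrix units generating $\mathfrak{sl}(\Lambda^p\R^D)$. This Lie algebra acts irreducibly on symmetric bilinear forms, so $\mathcal B$ contains all of them. Therefore $\eta_\ell=0$ wherever $b_\gamma\neq0$ in $U$. By unique continuation this is a dense subset.
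\end{proof}

\section{Surgery on harmonic forms}\label{s:surg}

We shall repeatedly use the following form of the Hodge decomposition. Given a closed form $\tilde b$ and a current $\tilde A$ with $\partial\tilde A=0$, put
\begin{equation}\label{eq:proj}
E=\tilde b-\sharp^{-1}\tilde A\ ,\qquad u=-\Pi E\ ,\qquad v=E+u\ ,
\end{equation}
assuming that $E\in L^2$. Then $\sharp(\tilde b+u)=\tilde A+\sharp v$ and $v\perp\cZ$, so $\tilde b+u$ is harmonic. Also $\|u\|,\|v\|\leq\|E\|$. Where $E$ is $C^\infty$-small, interior elliptic estimates turn smallness of $u$ and $v$ in $L^2$ into smallness in $C^\infty$. Suppose that $u=d\varphi$ and $\sharp v=\partial\psi$ near a separating hypersurface along which $(\gamma,\tilde b)$ is harmonic and free, and $\tilde A=\sharp\tilde b$. If the potentials $\varphi$ and $\psi$ are small, then we can cut them off and remove the defect by Lemma~\ref{l:absorb}. This glues $\tilde b+u$ on one side to $\tilde b$ on the other.

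\begin{prop}\label{p:cap}
Let $V=S^p\times\R^{D+1-p}$, and let $y$ be the squared norm on the second factor. Every non-zero class in $H^p(V;\R)$ is represented by a nowhere vanishing harmonic pair which, for large $y$, is the cylinder of a regular triple on $Y=S^p\times S^{D-p}$.
\end{prop}
\begin{proof}
Lemma~\ref{l:generic}(2) gives a regular triple $(\gamma,b,\lambda)$ on $Y$ in the restricted class. Extend the weighted metric of its cylinder over $V$, and extend $b$ to a closed form $\tilde b$. Put $\tilde A=\chi(y)\sharp b$, where $\chi=1$ at infinity and $\chi$ is supported in the cylindrical end. Then $\partial\tilde A=0$ because $\sharp b$ is tangent to the slices, and $E$ has compact support.

Apply~\eqref{eq:proj} with $\cZ$ the closure of $d\Omega_c^{p-1}$. On $Y\times[y_0,y_0+1]$ the forms $u$ and $v$ tend to zero as $y_0\to\infty$. They have small potentials there, since $u$ is exact and $H^{D+1-p}(Y)=0$. By Lemma~\ref{l:generic}(1), with $U$ further out, we may assume that $\tilde b+u$ has no zeros for $y\leq y_0+1$. Now glue.
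\end{proof}

\begin{prop}\label{p:surg}
Let $(\gamma,b,\lambda)$ be a regular triple on a closed $D$-manifold $Y$. Let $Y'$ be obtained by replacing $R=S^k\times D^m\subset Y$ with $R'=D^{k+1}\times S^{m-1}$, where $m\geq2p+2$. Suppose that $c'\in H^p(Y';\R)$ agrees with $[b]$ on $Y\setminus R$. Then:
\begin{enumerate}
\item There is a regular triple $(\gamma',b',\lambda')$ on $Y'$ with $[b']=c'$, equal to the given one outside a compact subset of the interior of $R'$.
\item Let $X$ be the trace of the surgery on $R$, with cylindrical ends, and $y\colon X\to\R$ the standard Morse function. There is a nowhere vanishing harmonic pair on $X$ which is the cylinder of $(\gamma,b,\lambda)$ near $\partial R\times\R$ and for $y\ll0$, and the cylinder of $(\gamma',b',\lambda')$ for $y\gg0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $s\in[0,9]$ be the radial coordinate on $D^m$. The surgery will be done in a tube of small radius $\rho$ inside $\{s<1\}$, and conditions such as $s\leq5$ are understood to include the new handle. Unless we say otherwise, constants are independent of $\rho$.

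The case $k=p-1$ needs extra care. It is the only one in which $H^p_c(\operatorname{int}R')\neq0$. A generator is then $\eta=d\chi(s)\wedge\mathrm{vol}_{S^k}$, where $\chi$ falls from $1$ to $0$ within $6<s<7$.

{\bf 1.} Near the core sphere write $b=d\varphi_0$ and $A:=\sharp b=\partial\psi_0$. If $k=p-1$, use the radial homotopy operator, so that $\varphi_0$ and $\psi_0$ vanish along the sphere. Let $\chi_\rho$ be a standard cutoff, equal to $1$ within distance $\rho$ of the sphere and to $0$ beyond $2\rho$. Then
$$
b_0=b-d(\chi_\rho\varphi_0)\ ,\qquad A_0=A-\partial(\chi_\rho\psi_0)
$$
extend by zero over the result of a surgery within distance $\rho/2$. The norm of $E_0=b_0-\sharp^{-1}A_0$ is $O(\rho^{m/2-1})$ in general, and $O(\rho^{m/2})$ if $k=p-1$.

If $k\neq p-1$, then $[b_0]=c'$. If $k=p-1$, the difference is a multiple of $[\eta]$, and an isotopy of the core sphere changes this multiple by the integral of $b$ over its track. This integral takes all real values, as one sees by sweeping repeatedly over a small $p$-disc on which $b\neq0$. So after a preliminary isotopy in $\{s<1\}$, independent of $\rho$, we have $[b_0]=c'$.

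Extend $g$ over the handle. Keep $\mu$ beyond distance $\rho$, increase it between $\rho/2$ and $\rho$, and make it very large on the handle. For $k=p-1$, the average of the discs $D^p\times\{\mathrm{pt}\}\subset R'$ is then a current $J$ with $\|J\|=O(\rho^{1-m/2})$.

Next choose $\lambda'$ on $R'$, equal to $\lambda$ for $s\geq5/2$, so that the following holds:
\begin{itemize}
\item[(P)] every $\omega\in d\Omega_c^{p-1}(\operatorname{int}R')$ has a compactly supported primitive $\zeta$ with $\|\zeta/\lambda'\|\leq C\|\omega\|$, which vanishes for $s\geq5$ if $\omega$ does.
\end{itemize}
To arrange this, integrate $\omega$ radially from $s=9$ to $s=1$ and cut off near $s=1$. What remains of $\omega$ has a primitive supported in $\{s<2\}$, with a bound depending on $\rho$. It suffices to take $\lambda'$ very large on $\{s\leq2\}$, and at least $\lambda$ elsewhere. Property (P) survives the small perturbations made below.

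{\bf 2.} Apply~\eqref{eq:proj} to $(b_0,A_0)$ on $\operatorname{int}R'$, with $\cZ$ the closure of the space of closed forms with compact support. The current $A_0$ annihilates $\cZ$, because $H^p_c$ is represented by forms supported where $A_0=0$. Thus $b_0+u=b_0-\Pi b_0$, and this is non-zero for small $\rho$. By Lemma~\ref{l:generic}(2), after an arbitrarily small perturbation it gives a regular triple on $\{s\leq5\}$.

On the collar $u$ is exact, and $\sharp v$ is a boundary since it annihilates all closed forms with compact support. Near $\{3\leq s\leq4\}$ they therefore have potentials which tend to zero with $\rho$. If $k=p-1$, then $J(u)=O(\rho)$. By adding a small multiple of $\mathrm{vol}_{S^k}$ to the potential of $u$, we can thus ensure that after cutting off $u$ becomes zero in $H^p_c(\operatorname{int}R')$. Now cut off the potentials and the perturbation, and apply Lemma~\ref{l:absorb} on $Y$. Near the gluing region the result is close to the old triple, hence regular. This proves (1). Moreover, $b'-b_0=d\zeta_0$ with $\zeta_0$ supported in $\{s\leq5\}$, and $\|\zeta_0/\lambda'\|\to0$ as $\rho\to0$.

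{\bf 3.} Give $X$ the weighted metrics of the two cylinders for $y\leq-1$ and for $y\geq1$. For $|y|\leq1$ interpolate between them outside the tube of radius $\rho$, and extend arbitrarily. Let $\chi_\pm(y)$ be $0$ for $\pm y\leq1$ and $1$ for $\pm y\geq2$. With $A'=\sharp_{\gamma'}b'$, put
$$
\tilde b=b_0+d(\chi_-\chi_\rho\varphi_0)+d(\chi_+\zeta_0)\ ,\qquad
\tilde A=A_0+\chi_-(A-A_0)+\chi_+(A'-A_0)\ .
$$
Then $d\tilde b=0$ and $\partial\tilde A=0$. The error $E$ is supported in $\{s\leq5,\ |y|\leq2\}$, and $\eps:=\|E\|\to0$ as $\rho\to0$.

Apply~\eqref{eq:proj} on the contractible manifold $X_T=\{|y|<T\}$. For $\cZ$ take the closure of the space of smooth closed forms on $\{|y|\leq T\}$ vanishing near $s=9$. Let $e(y)$ be the sum of the $L^2$-norms of $u$ and $v$ over $[y-3,y+3]$, so that $e\leq2\eps$. We can choose $y_\pm$ with $4\leq T\mp y_\pm\leq\sqrt T$ and $e(y_\pm)\to0$ as $T\to\infty$.

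Put $\Gamma=\{6\leq s\leq7\}\subset R$. The support of $E$ is enclosed by a wall consisting of the side $\Gamma\times[y_-,y_+]$ and the two lids $\{s\leq7,\ |y-y_\pm|\leq1\}$. We claim that $u$ and $\sharp v$ have potentials near this wall which, in every $C^l$-norm, are $O(\eps)$ along the side for all large $T$, and tend to zero on the lids as $T\to\infty$.

{\bf 4.} To prove the claim, orient $X$ and regard $\sharp v$ as a closed $(D+1-p)$-form. Both forms are exact on $X_T$, so on the lids they have primitives tending to zero. Along the side, a homotopy operator for the de Rham complex of $\Gamma$ gives primitives of size $O(e(y))$, up to a remainder $c(y)\,dy\wedge\omega$. Here $\omega$ represents a generator of $H^{p-1}(\Gamma)$ for $u$, and of $H^{D-p}(\Gamma)$ for $\sharp v$. If $k\neq p-1$ these groups vanish, so there is no remainder and the primitives can be patched.

Let $k=p-1$. Then $\omega$ is the volume form of $S^k$ or of $S^{m-1}$, and it extends as a closed form over the lower or the upper lid, respectively. We integrate $c$ starting from the other lid. It is then enough to show that
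\begin{equation}\label{eq:flux}
\int_y^{y'}c=O(\eps)\ \text{ for all }y,y'\ ,\qquad\int_{y_-}^{y_+}c\longrightarrow0\ \text{ as }T\to\infty\ .
\end{equation}
As $c(y)=O(e(y))$, we may use smooth cutoffs at the ends of the intervals.

For $u$, the integral is an average of periods over cylinders $S^k\times[y,y']$. Push these radially to $s=9$. By the definition of $\cZ$ and Stokes's theorem, the integral is $O(e(y)+e(y'))$.

For $\sharp v$, we may take $c(y)$ to be the $L^2$-product of $v$ with $\eta$ on the slice at height $y$. Let $\chi_a(y)$ rise from $0$ to $1$ on $[a,a+1]$, and put $I(a)=\langle v,\chi_a\eta\rangle$. Since $\eta\in\cZ$, we have $\langle v,\eta\rangle=0$. On $R$ the form $\eta$ has the compactly supported primitive $\chi(s)\mathrm{vol}_{S^k}$. Since $v\perp\cZ$, this gives $I(a)=O(e(a))$ for $a\leq-3$, and hence $I(a)=O(\eps)$ for $a\leq3$.

On $R'$ write $\eta=\eta_0+\lim d\zeta_j$ in $L^2$, with $\eta_0\perp d\Omega_c^{p-1}$. By (P) we may assume $\|\zeta_j/\lambda'\|\leq C$. For $y\geq2$ we have $v=u\in\cZ$. The slices of a closed form vanishing near $s=9$ differ by elements of $d\Omega^{p-1}_c$, so the product $\tau$ of $v$ with $\eta_0$ on a slice does not depend on $y$. Using $v\perp d(\chi_a\zeta_j)$, we get for $a\geq3$
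$$
I(a)=\tau\int_a^T\chi_a\,dy-\lim_j\langle v,d\chi_a\wedge\zeta_j\rangle=\tau\int_a^T\chi_a\,dy+O(e(a))\ .
$$
Taking $a=3$ gives $\tau=O(\eps/T)$. Therefore $I=O(\eps)$ everywhere, and $I(y_\pm)\to0$. This proves~\eqref{eq:flux} and the claim.

{\bf 5.} By Lemma~\ref{l:generic}(1), with $U\subset\{s>8\}$, we may assume that $\tilde b+u$ has no zeros on or inside the wall. This changes the potentials by an arbitrarily small amount. Cut them off across the wall. Split the defect into parts supported near the lids and parts supported near the blocks $\Gamma\times[j,j+1]$.

We remove these parts by Lemma~\ref{l:absorb}, first on the lids and then on the blocks, in three rounds according to $j$ mod $3$. All blocks are translates of a single one in the old cylinder. So the smallness needed for them is independent of $\rho$ and $T$, and is achieved by fixing $\rho$ small. The smallness needed on the lids depends on $\rho$, and is then achieved by taking $T$ large. The corrections are small and are supported where $\tilde b\neq0$, so they create no zeros. This proves (2).
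\end{proof}

\begin{rem}\label{r:lambda}
On a cylinder, $\sharp b$ does not depend on $\lambda$. In both propositions we may therefore change the final metric so that $\lambda=1$ for large $|y|$ and near $\partial R\times\R$. The pair remains harmonic, though perhaps not free.
\end{rem}

\section{A construction of formal metrics}\label{s:metrics}

Fix integers $p_1,\dots,p_r\geq3$ and a finite simplicial complex $C$. A \emph{system} over $C$ consists of the following data for each $i$:
\begin{itemize}
\item a finite complex $L_i$ built from \emph{pieces}, each of which is either a new disjoint sphere $S^{p_i}$ or a cell of positive dimension;
\item for each piece $\sigma$ a closed simplex $\tau(\sigma)$ of $C$, its label, such that $\sigma$ is attached only to earlier pieces whose labels contain $\tau(\sigma)$;
\item a class $c_i\in H^{p_i}(L_i;\R)$ which is non-zero on each of the spheres.
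\end{itemize}
Let $L_i(\tau)$ be the union of the pieces whose labels contain $\tau$. The \emph{realisation} of the system is
$$
|L|=\bigcup_\tau\ \tau\times L_1(\tau)\times\dots\times L_r(\tau)\ \subset\ C\times L_1\times\dots\times L_r\ .
$$

\begin{prop}\label{p:metric}
Suppose that $|L|$ is simply connected, and let $\theta$ be a stable vector bundle over $C$. In every sufficiently large dimension there is a thickening $W$ of $|L|$, whose stable tangent bundle is the pullback of $\theta$, with the following property. There are a Riemannian metric and forms $b_0,b_1,\dots,b_r$ on $\partial W$, with $\deg b_i=p_i$ for $i\geq1$, such that all products of distinct $b_i$ are harmonic and $b_0\wedge\dots\wedge b_r$ is a volume form.
\end{prop}
\begin{proof}
{\bf 1.} For large $D$, thicken $L_i$ to a stably parallelisable handlebody of dimension $D+1$, using $S^{p_i}\times D^{D+1-p_i}$ for a sphere and a handle for a cell. We choose attaching spheres in general position and attaching regions thin. Removing such regions from a boundary does not affect its homotopy groups in the relevant range. So we can attach the handle $\sigma$ so that, among the earlier pieces, it meets only those whose labels contain $\tau(\sigma)$. Let $<$ be the partial order generated by declaring $\sigma'<\sigma$ if $\sigma'$ is earlier than $\sigma$ and meets it.

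Apply Propositions~\ref{p:cap} and~\ref{p:surg} to the pieces in turn, with the classes given by $c_i$. For each piece we obtain a manifold $X_\sigma$ with a function $y$ and a nowhere vanishing harmonic pair; for a sphere $X_\sigma=V$. We normalise these pairs as in Remark~\ref{r:lambda}, and fix $T$ so that all of them are Riemannian products for $|y|\geq T-1$.

Each surgery changes the triple only inside its attaching region, and the regions of incomparable pieces are disjoint. So for every set $I$ of pieces which is closed downwards, we obtain a nowhere vanishing harmonic pair on the boundary $Y_I$ of the corresponding handlebody.

{\bf 2.} Embed $C$ linearly in a Euclidean space. Extend $\theta$ to a Euclidean vector bundle over an open neighbourhood retracting to $C$, and let $\hat C$ be its total space. For a piece $\sigma$ take the convex function $\kappa\operatorname{dist}(\,\cdot\,,\tau(\sigma))^2$ with $\kappa$ large. Smooth these functions by a common convolution and add a common small strictly convex function. Then add the squared fibre norm, and small positive constants increasing with the order of attachment. We obtain positive functions $f_\sigma$ on $\hat C$, with $f_{\sigma'}<f_\sigma$ whenever $\sigma'<\sigma$. For pieces $\sigma_i$ of $L_i$, the set
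$$
U_{\sigma_1\dots\sigma_r}=\{f_{\sigma_1}+\dots+f_{\sigma_r}\leq1\}
$$
is empty if $\bigcap\tau(\sigma_i)$ is empty, and otherwise is a ball containing this simplex.

Let $S$ be the set of $(x,t_1,\dots,t_r)\in\hat C\times\R^r$ with $\sum t_i=1$. For a piece $\sigma$ of $L_i$ put $y_\sigma=\Lambda(t_i-f_\sigma(x))$. For generic constants the hypersurfaces $\{y_\sigma=0\}\subset S$ have normal crossings. Only a compact part of $S$ will matter, and on it we choose compatible tubular neighbourhoods, starting from the deepest intersections. For large $\Lambda$ we obtain a metric on $S$ for which each intersection of slabs $\{|y_\sigma|<T\}$ is a Riemannian product of the intersection of the hypersurfaces with a cube having the metric $\sum dy_\sigma^2$. The slabs of comparable pieces are disjoint.

{\bf 3.} Define a manifold $Z_i$ over $\hat C\times\R$ as follows. Its fibre over $(x,t_i)$ is $Y_I$ with $I=\{\sigma: y_\sigma>0\}$, except that for each $\sigma$ with $|y_\sigma|<T$ the region belonging to $\sigma$ is replaced by the level set $\{y=y_\sigma\}$ of $X_\sigma$. Thus $Z_i$ is the product of $\hat C$ with the open handlebody, and on each copy of the handlebody $t_i$ is the usual Morse--Bott function, with critical values $f_\sigma(x)$. Put
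$$
W=\{t_1+\dots+t_r\leq1\}\ \subset\ Z_1\times_{\hat C}\dots\times_{\hat C}Z_r\ .
$$
By transversality this is a compact manifold with smooth boundary. Its stable tangent bundle is the pullback of $\theta$.

Flowing downwards in the handlebodies identifies $W$, up to homotopy, with the union of the sets $U_{\sigma_1\dots\sigma_r}\times\sigma_1\times\dots\times\sigma_r$. Replacing $U_{\sigma_1\dots\sigma_r}$ by $\bigcap\tau(\sigma_i)$ gives $|L|$, and this inclusion is a homotopy equivalence by induction over the products of pieces. The handles of $W$ given by $\sum t_i$ have index much smaller than $\dim W$, so $\partial W$ is simply connected. Adding trivial summands to $\theta$ yields all larger dimensions.

{\bf 4.} Locally $\partial W$ is a product
\begin{equation}\label{eq:local}
S_0\times Y_1\times\dots\times Y_r\ ,
\end{equation}
where $Y_i$ is open in some $Y_I$ or $X_\sigma$ belonging to $L_i$, and $S_0$ is open in the intersection of the hypersurfaces $\{y_\sigma=0\}$ for those $X_\sigma$ which occur. We may assume $\dim S_0>0$. On overlaps these descriptions differ only by moving flat factors $dy_\sigma^2$ between $S_0$ and the $Y_i$, at places where the harmonic pair is a cylinder with $\lambda=1$. So the product weighted metrics define a global weighted metric $(\hat g,\mu)$, and the harmonic forms on the $Y_i$ define closed nowhere vanishing forms $b_i$ on $\partial W$.

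The current $\sharp(b_1\wedge\dots\wedge b_r)$ is locally a product of currents without boundary, and so has no boundary. Using an orientation, regard it as a closed form $b_0$ of complementary degree.

{\bf 5.} It remains to remove the weight and normalise the lengths. At each point let $E_i$ be the $\hat g$-orthogonal complement of $\{\xi: i_\xi b_i=0\}$, so that $E_i\subset TY_i$. We seek a smooth $\hat g$-symmetric endomorphism $h$ such that, at every point,
$$
h|_{E_i}=\frac2{p_i}\log|b_i|_{\hat g}\cdot\mathrm{id}\quad(1\leq i\leq r)\ ,\qquad
e^{\frac12\operatorname{tr}h}\,\mathrm{vol}_{\hat g}=\mu\prod_{i=1}^r|b_i|_{\hat g}^2\ .
$$
In a chart~\eqref{eq:local} there is a solution which is scalar on each factor, the scalar on $S_0$ being determined by the last condition. All the conditions are affine in $h$, so a partition of unity gives a global solution.

For the Riemannian metric $g=\hat g(e^h\cdot,\cdot)$ the $E_i$ are still orthogonal, each $b_i$ has length one, and $b_0=\pm*(b_1\wedge\dots\wedge b_r)$. As the $b_i$ are unit forms on mutually orthogonal subspaces, for every $I\subset\{1,\dots,r\}$ we have
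$$
*\bigwedge_{i\in I}b_i=\pm\,b_0\wedge\bigwedge_{i\in\{1,\dots,r\}\setminus I}b_i\ .
$$
So every product of distinct $b_i$ is closed and has closed Hodge dual. The case $I=\emptyset$ shows that the full product is a volume form.
\end{proof}

\section{Some algebraic topology of complexes with exterior cohomology}\label{s:at}

Let $K$ be a finite simply connected complex whose real, and hence rational, cohomology is an exterior algebra on generators of odd degrees $p_1,\dots,p_r$. We assume $r\geq1$, as Theorem~\ref{t:thick} is trivial otherwise. Let $\theta$ be a stable vector bundle over $K$ with vanishing real Pontryagin classes, that is, one of finite order.

\begin{prop}\label{p:system}
There is a system over a finite complex $C$ with $|L|\simeq K$, such that $\theta$ is pulled back from $C$.
\end{prop}

We first approximate $K$ by the total space of a principal bundle. Write $p_i=2q_i-1$, $G_i=U(q_i)$ and $G=\prod G_i$. Fix $j>\dim K+\dim G+2r+4$.

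\begin{lem}\label{l:bundle}
There are a principal $G$-bundle $E\to B$ over a finite complex of dimension at most $j$ and a $j$-connected map $E\to K$, such that the top Chern classes of the associated $G_i$-bundles are torsion, and $\theta$ extends over the homotopy pushout of $B\leftarrow E\to K$.
\end{lem}
\begin{proof}
Choose $j'$ much larger than $j+\dim G$, and let $K'$ be the $j'$-th Postnikov section of $K$. Call a space $\pi$-finite if it has finitely many components and finitely many non-zero homotopy groups, all finite. The generators give a rational equivalence $K'\to P=\prod K(\Z,p_i)$, whose homotopy fibre $F$ is $\pi$-finite. The classifying map of $\theta$ lifts to the homotopy fibre of multiplication by a positive integer on $BSO$. The $j'$-th Postnikov section $\Phi$ of this fibre is $\pi$-finite, and we obtain a map $K'\to\Phi$.

The fibration $K'\to P$, together with this map, is classified by a map from $P$ to the homotopy quotient of $\mathrm{Map}(F,\Phi)$ by the self-equivalences of $F$. This quotient is again $\pi$-finite. Put $P_n=\prod K(\Z/n,p_i)$. With finite coefficients one has $H^*(P)=\varinjlim H^*(P_n)$, compare~\cite{AM}. By induction over the Postnikov tower of the universal cover of the target, the classifying map therefore factors through some $P_n$.

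So $K'\to P$ is pulled back from a fibration $B_0\to P_n$, and $K'\to\Phi$ factors through $B_0$. Since $P$ is the homotopy fibre of the Bockstein $P_n\to BP$, the space $K'$ is the homotopy fibre of $B_0\to BP$. Map $BG$ to $BP$ by the top Chern classes, and let $B_1$ be the homotopy pullback of $B_0\to BP\leftarrow BG$. On $B_1$ these Chern classes are Bocksteins, hence torsion. The homotopy fibre of $B_1\to BG$ is $K'$, so $B_1$ is simply connected and of finite type.

Let $B$ be a finite $j$-skeleton of $B_1$, and $E\to B$ the induced principal bundle. The map $E\to K'$ is $j$-connected, and it lifts to $K$ because $j'$ is large. The homotopy pushout maps to $B_1$ and then to $\Phi$. Again because $j'$ is large, this gives the extension of $\theta$.
\end{proof}

Next we show that $K$ is an $r$-fold suspension relative to $E$. This is a relative form of the usual desuspension in the stable range, compare~\cite{Ga}.

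\begin{lem}\label{l:susp}
Up to homotopy equivalence, $E\to K$ is an inclusion of finite complexes for which there are subcomplexes $K_i^\pm\supset E$, $1\leq i\leq r$, with the following properties. For each $i$ we have $K=K_i^+\cup K_i^-$. For every non-empty $I\subset\{1,\dots,r\}$ and all signs $\epsilon_i$, the intersection $K_{I,\epsilon}=\bigcap_{i\in I}K_i^{\epsilon_i}$ deformation retracts to $E$.
\end{lem}
\begin{proof}
The homology of $(K,E)$ lies in degrees from $j+1$ to $j+\dim G+1$, and is free in the last of these. The homotopy pullback $E\times_KE$ contains $E$ as the diagonal and has two retractions to $E$. Their double mapping cylinder is the fibrewise join of two copies of $E\to K$, so its map to $K$ is $2j$-connected. Hence $H_d(E\times_KE,E)\cong H_{d+1}(K,E)$ for $d<2j-1$.

By the relative Hurewicz theorem, we can attach finitely many cells to $E$ to obtain a map $K^0\to E\times_KE$ which is an isomorphism on homology relative to $E$ in degrees up to $j+\dim G$, and such that $(K^0,E)$ has no higher homology. By Whitehead's theorem, $K$ is equivalent to the double mapping cylinder of the two retractions $K^0\to E$, with the cylinder on $E$ collapsed to $E$.

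The homology of $(K^0,E)$ is that of $(K,E)$ shifted down by one. By the choice of $j$ we can repeat the argument, and assume inductively that $K^0$ has $r-1$ decompositions of the required kind. Their cylinders give $r-1$ decompositions of $K$, and the two halves of the double mapping cylinder give one more. An intersection involving one of these halves is the mapping cylinder of a retraction to $E$. Any other intersection is the double mapping cylinder of two homotopy equivalences to $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:system}]
Let $B'$ be the mapping cylinder of $E\to B$, and put $C=B'\cup_EK$. We may assume that $C$ is a simplicial complex containing all the spaces just constructed as subcomplexes. By Lemma~\ref{l:bundle}, $\theta$ extends over $C$. The principal bundle extends to a bundle $E'\to B'$. It has a tautological section over $E$, which is a homotopy equivalence $E\to E'$. Let $E_i'$ be the associated $G_i$-bundles; they are trivialised over $E$.

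Take two copies $G_i^\pm$ of $G_i$, and let $M_i$ be the reduced mapping cylinder of the fold map $G_i^+\vee G_i^-\to G_i$. Define a space over $C$ by
$$
\mathcal Q_i=E_i'\ \cup\ (E\times M_i)\ \cup\ (K_i^+\times G_i^+)\ \cup\ (K_i^-\times G_i^-)\ .
$$
Here the last three terms are subsets of $K\times M_i$, and the first is glued to them along $E\times G_i$. Let $\mathcal Q$ be the fibre product of the $\mathcal Q_i$ over $C$.

The part of $\mathcal Q$ over $B'$ deformation retracts to $E'$. Its union with the section $K\times\{*\}$ is therefore equivalent to $K$. The rest of $\mathcal Q$ is obtained by attaching the spaces $K_{I,\epsilon}\times\prod_{i\in I}G_i^{\epsilon_i}$ in order of increasing $|I|$. Each is attached along the subspace where the first coordinate lies in $E$ or one of the others is the base point. By Lemma~\ref{l:susp} this subspace is a deformation retract. So the section $K\to\mathcal Q$ is a homotopy equivalence.

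In the same way $\mathcal Q_i\simeq E_i'\cup_EK$, so $H^{p_i}(\mathcal Q_i)=H^{p_i}(E_i')$. The sphere bundle $E_i'/U(q_i-1)$ has torsion Euler class, and hence a real cohomology class which is non-zero on its fibre. Pulling back, we get a class $c_i\in H^{p_i}(\mathcal Q_i;\R)$ which is non-zero on $\pi_{p_i}(G_i)$ for each copy of $G_i$ in each fibre of $\mathcal Q_i$.

For a simplex $\tau$ of $C$, the closure of the part of $\mathcal Q_i$ over the interior of $\tau$ is a trivial bundle over $\tau$. Its fibre is $G_i$, $G_i\vee G_i$ or $M_i$. Let $\Gamma_i(\tau)$ be its space of sections. This has the homotopy type of a finite connected complex, and there are restriction maps to the faces of $\tau$.

We construct $L_i$, with compatible homotopy equivalences $L_i(\tau)\to\Gamma_i(\tau)$, by descending induction on $\dim\tau$. Start with the pieces whose labels properly contain $\tau$, and add a disjoint sphere $S^{p_i}\to\Gamma_i(\tau)$ on which $c_i$ is non-zero. Then attach finitely many cells of positive dimension to obtain an equivalence, and give the new pieces the label $\tau$.

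Evaluation of sections gives a map $|L|\to\mathcal Q$ over $C$, which is a homotopy equivalence by induction over the skeleta of $C$. Similarly, $\bigcup_\tau\tau\times L_i(\tau)$ maps to $\mathcal Q_i$, and its projection to $L_i$ is a homotopy equivalence, the fibres being simplices. Thus $c_i$ defines the required class on $L_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:thick}]
By a theorem of Wall~\cite{W}, a thickening of $K$ of dimension at least $\max(6,2\dim K+1)$ is determined up to diffeomorphism by its stable tangent bundle. Only finitely many stable bundles over $K$ have finite order. So in all large dimensions, Propositions~\ref{p:system} and~\ref{p:metric} apply to every thickening $W$ with vanishing real Pontryagin classes.

The $2^{r+1}$ products of distinct $b_i$ are harmonic. They are linearly independent because the full product is non-zero and all $b_i\wedge b_i$ vanish: the $p_i$ are odd, and $\deg b_0>\frac12\dim\partial W$. By Poincar\'e--Lefschetz duality, the sum of the Betti numbers of $\partial W$ is twice that of $K$, which is $2^{r+1}$. So these products span the harmonic forms. Their span is closed under multiplication, and the metric is formal. Theorem~\ref{t:main} is the case $K=M$ and $W=M\times D^{N+1}$.
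\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hom}]
We may take $G$ and $H$ compact and connected. The Cartan model $H^*(BH)\otimes H^*(G)$ gives the real cohomology of $G/H$ a second grading, by word length in the primitive elements of $H^*(G)$. Classes of odd degree have odd word length. If they generate the cohomology, then the part of word length zero, which is the image of $H^*(BH)$, is trivial in positive degrees. The tangent bundle is pulled back from $BH$, so its real Pontryagin classes vanish and Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
If $M\times S^N$ is geometrically formal, then it is formal, and so is its retract $M$. Conversely, let $M$ be formal. We argue as Hasegawa~\cite{H} does for nilmanifolds. The minimal model of $M$ is an exterior algebra on finitely many generators, whose product represents the fundamental class and lies in every non-zero ideal. A quasi-isomorphism from the minimal model to the cohomology is therefore injective, so the differential vanishes. Now apply Theorem~\ref{t:main}.
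\end{proof}

\bigskip

\end{document}
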